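\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathscr A}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Poiss}{Poiss}
\DeclareMathOperator{\Zone}{Zone}

\begin{document}

\title[$\ell_q$ cutoff for biased random transpositions]{Cutoff Profiles in $\ell_q$ for the Biased Random Transposition Shuffle with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
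We study the shuffle in which two cards are drawn independently from an arbitrary probability vector and swapped. For every $1<q\le\infty$, and with no assumption on the weights, we prove cutoff in $\ell_q$ at an explicit time and determine the limit profile. Both results follow from an approximation of the density of the deck by an explicit function of its fixed cards. We also prove that the eigenvalues of the shuffle interlace explicit numbers indexed by tabloids. For the two-weight shuffle of Nestoridi and Yan, cutoff occurs at $\frac1{2b}N\log N$ in every $\ell_q$ with $q<\infty$, and the total variation profile differs from the conjectured one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diaconis and Shahshahani~\cite{DS} used the characters of the symmetric group to show that random transpositions mix a deck of $N$ cards in $\frac12N\log N$ steps. Their method relies on invariance under conjugation, which is lost when some cards are more likely to be chosen than others. Nestoridi and Yan~\cite{NY} treated the case in which half of the cards have weight $a/N$ and the other half have weight $b/N$, where $0<b\le a$ and $a+b=2$. They computed the spectrum and proved total variation cutoff at $\frac1{2b}N\log N$.

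Here we allow arbitrary weights and stronger notions of distance. Let $p_1,\dots,p_N$ be positive numbers with sum $1$, and let $p_{\min}$ be the smallest. One step of the \textbf{biased random transposition shuffle} draws $i$ and $j$ independently according to $p$ and applies the transposition $(ij)$, where $(ii)=\id$. Let $P$ be the transition matrix, let $U$ be the uniform measure on $\fS_N$, and write $\|\cdot\|_q$ for the norm of $L^q(U)$. The density of the deck and its \textbf{$\ell_q$ distance} from uniformity are
\[
h_t(\sigma)=N!\,P^t(\id,\sigma),\qquad d_q(t)=\|h_t-1\|_q .
\]
Thus $d_1$ is twice the total variation distance, $d_2^2$ is the chi-square distance, and $d_\infty$ is the uniform distance. Each is non-increasing in $t$. Put $u_i=u_i(t)=e^{-2tp_i}$ and
\[
\theta_q(t)=\Big(\frac1N\sum_{i=1}^N(Nu_i)^q\Big)^{1/q}\quad(1<q<\infty),\qquad \theta_\infty(t)=N\sum_{i=1}^Nu_i .
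\]
Let $t_q$ be the real number with $\theta_q(t_q)=1$. Our first result locates the cutoff.

\begin{Theorem}\label{thm:cutoff}
Let $1<q\le\infty$. There is a constant $C=C(q)$ such that for every $c>0$, every $N\ge N_0(q,c)$ and every choice of weights,
\begin{align*}
d_q(t)&\le Ce^{-c}&&\text{if } t\ge t_q+\frac{c}{2p_{\min}},\\
d_q(t)&\ge C^{-1}e^{c}-C&&\text{if } t\le t_q-\frac{c}{2p_{\min}}.
\end{align*}
\end{Theorem}

The definition of $t_q$ gives $2t_qp_{\min}\ge(1-1/q)\log N$. So every sequence of weights has $\ell_q$ cutoff at $t_q$ with window $1/p_{\min}$: on the scale of this window, $d_q$ falls from infinity to zero. The cutoff time can depend on $q$. For example, suppose that $N^{\gamma+o(1)}$ cards have weight $b/N$, where $b,\gamma<1$, and that the other weights are equal. Then for finite $q$,
\[
t_q\sim\max\Big\{1,\frac{q-1+\gamma}{qb}\Big\}\frac{N\log N}2 .
\]

The closest earlier work is~\cite{NY}. The upper bound there is an $\ell_2$ bound, so it covers $q\le2$ for two equal blocks, and $q=\infty$ after twice as many steps. That model had been considered in~\cite{BBP}; see~\cite{NY} for the status of that argument. Chen and Saloff-Coste~\cite{CS} gave a general criterion for the existence of an $\ell_q$ cutoff, which does not identify the time or the profile. For equal weights, refined $\ell_2$ estimates appear in~\cite{SZ}, and the total variation profile is due to Teyssier~\cite{T20}, who later extended it to other conjugacy invariant walks~\cite{T26}. Francis and Nestoridi~\cite{FN} found the separation profile for equal weights and for a perturbation of size $1/N!$.

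For general weights we have no formula for the eigenvalues. Our second theorem takes its place. For $S\subseteq[N]$, put $p(S)=\sum_{i\in S}p_i$ and $p^{(2)}(S)=\sum_{i\in S}p_i^2$. A \textbf{tabloid} of shape $\lambda\vdash N$ is an ordered partition $R=(R_1,R_2,\dots)$ of $[N]$ with $|R_r|=\lambda_r$. Define
\[
\beta(R)=\sum_{r\ge1}\Big(p(R_r)^2-2(r-1)\,p^{(2)}(R_r)\Big).
\]

\begin{Theorem}\label{thm:spectrum}
Let $\lambda\vdash N$ and let $I$ be a closed half-line. The number of eigenvalues of the shuffle on the Specht module $S^\lambda$ that lie in $I$ is at most the number of tabloids $R$ of shape $\lambda$ with $\beta(R)\in I$.
\end{Theorem}

For equal weights all the numbers $\beta(R)$ coincide, and we recover the eigenvalues of~\cite{DS}.

Theorem~\ref{thm:cutoff} is deduced from a description of the whole density throughout the cutoff window. Let $\Fix(\sigma)$ be the set of fixed points of $\sigma$, and define
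\[
g_t(\sigma)=\prod_{i=1}^N\big(1-u_i+Nu_i\one\{i\in\Fix(\sigma)\}\big).
\]

\begin{Theorem}\label{thm:density}
Let $1<q\le\infty$ and $M\ge1$. There are constants $C=C(q,M)$ and $\kappa=\kappa(q)>0$ such that, for all $N$, all weights and all $t$ with $\theta_q(t)\le M$,
\[
\|h_t-g_t\|_q\le CN^{-\kappa}.
\]
\end{Theorem}

Approximating the law of the deck by a measure that fixes a random set of cards is an idea of Jain and Sawhney~\cite{JS}, who carried it out for equal weights using $\ell_2$ estimates. Theorem~\ref{thm:density} yields the profile. Let $\xi_1,\dots,\xi_N$ be independent Bernoulli variables with mean $1/N$, and put $G_t=\prod_i(1-u_i+Nu_i\xi_i)$.

\begin{Corollary}\label{cor:profile}
The following hold uniformly in the weights, for some $\kappa=\kappa(q)>0$. If $1<q<\infty$ and $\theta_q(t)\le M$, then for $1\le r\le q$,
\[
d_r(t)^r=\EE|G_t-1|^r+O(N^{-\kappa}),\qquad \EE_U[h_t\log h_t]=\EE[G_t\log G_t]+O(N^{-\kappa}).
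\]
If $\theta_\infty(t)\le M$, then $d_\infty(t)=\prod_i(1+Nu_i)-1+O(N^{-\kappa})$.
\end{Corollary}

\begin{Corollary}\label{cor:two}
Fix $a>b>0$ and $c\in\mathbb R$. Suppose that $p_i=b/N$ on a set $B$ with $|B|/N\to\pi>0$, and that $p_i\ge a/N$ outside $B$. Let $Z\sim\Poiss(\pi)$. Then for every $1\le q<\infty$,
\[
d_q\Big(\Big\lfloor\frac N{2b}(\log N-c)\Big\rfloor\Big)^q\longrightarrow\EE\big|e^{-\pi e^c}(1+e^c)^Z-1\big|^q ,
\]
while $d_\infty\big(\lfloor\frac N{2b}(2\log N-c)\rfloor\big)\to e^{\pi e^c}-1$.
\end{Corollary}

The model of~\cite{NY} with $b<1$ is the case $\pi=1/2$. Their cutoff time is therefore the cutoff time in $\ell_q$ for every finite $q$. Taking $q=1$ shows that the total variation profile is
\begin{equation}\label{eq:true}
d_{\TV}\Big(\Poiss\Big(\frac{1+e^c}2\Big),\Poiss\Big(\frac12\Big)\Big).
\end{equation}
This is strictly larger than the profile $d_{\TV}(\Poiss(1+e^c/2),\Poiss(1))$ conjectured in~\cite{NY}, because only the fixed cards in $B$ carry information.

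We do not treat the endpoint $q=1$ for all weights. Our results give the total variation and entropy profiles only at times when $\theta_q(t)$ is bounded for some $q>1$.

\subsection{Structure of paper}
Section~\ref{sec:prelim} expresses the Fourier components of $h_t$ through the motion of $k$ cards and proves the norm inequality that we use to sum them. Theorem~\ref{thm:spectrum} is proved in Section~\ref{sec:spectrum}. Section~\ref{sec:upper} proves Theorem~\ref{thm:density} and the upper bound of Theorem~\ref{thm:cutoff}, by splitting the partitions into two zones. Section~\ref{sec:lower} contains the lower bound and the two corollaries.

\section{Preliminaries}\label{sec:prelim}

We write $(N)_m=N(N-1)\cdots(N-m+1)$. For $0\le m\le N$ and an absolute constant $C$,
\begin{equation}\label{eq:falling}
1\le\frac{N^m}{(N)_m}\le e^m,\qquad \frac{N^m}{(N)_m}-1\le\frac{C^m}N .
\end{equation}
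For the second bound, the ratio is $1+O(m^2/N)$ when $m\le\sqrt N$, and otherwise $N\le4^m$.

\subsection{Representation theory of \texorpdfstring{$\fS_N$}{SN}}
We refer to~\cite{Sagan} for background. Let $\rho_\lambda$ be the orthogonal representation on $S^\lambda$, let $f_\lambda$ be its dimension and $\chi_\lambda$ its character. We write $\lambda^*$ for the conjugate partition and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. The shuffle is multiplication by $\cA=\sum_{i,j}p_ip_j(ij)$, and Fourier inversion gives
\[
h_t=\sum_{\lambda\vdash N}h^\lambda,\qquad h^\lambda(\sigma)=f_\lambda\tr\rho_\lambda(\sigma^{-1}\cA^t).
\]
The functions $\sigma\mapsto\tr(\rho_\lambda(\sigma^{-1})\mathbf M)$ are orthogonal for distinct $\lambda$, and have squared norm $\|\mathbf M\|_{\HS}^2/f_\lambda$.

A step with $i=j$ is a \textbf{holding step}. Put $\cA_+=\cA$ and $\cA_-=\cA-2p^{(2)}([N])\,\id$, so that $\cA_-$ attaches a sign to each holding step. Realizing $\rho_{\lambda^*}$ as $\mathrm{sgn}\otimes\rho_\lambda$, we have
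\begin{equation}\label{eq:conj}
\rho_{\lambda^*}(\cA)=-\rho_\lambda(\cA_-).
\end{equation}

\subsection{Tuples of cards}
Let $\Omega_k$ be the set of $k$-tuples of distinct elements of $[N]$. We sometimes identify a tuple with its set of entries. Let $V_k=\mathbb R^{\Omega_k}$, with standard basis $(e_x)$ and unnormalized norms $|\cdot|_r$. We write $x_{-a}$ for $x$ with its $a$th entry deleted, and $x^{a\to y}$ for $x$ with that entry replaced by $y$. A vector is \textbf{degenerate} if it lies in the span of the sums $\sum_{y\notin x_{-a}}e_{x^{a\to y}}$. It is \textbf{harmonic} if it is orthogonal to all of these sums.

The group $\fS_N$ acts on the entries of a tuple, and $\fS_k$ reorders them. By Pieri's rule, $V_k$ is the sum of the modules $S^\lambda\otimes S^\mu$ over all $\mu\vdash k$ and $\lambda\vdash N$ for which $\lambda/\mu$ is a horizontal strip. Only partitions with $\lambda_1\ge N-k$ occur. If $\lambda_1=N-k$, the $\lambda$-isotypic component is $H_\lambda\cong S^\lambda\otimes S^{\bar\lambda}$. It consists of harmonic vectors, since summing over one coordinate is an equivariant map to $V_{k-1}$, which does not contain $S^\lambda$.

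Let $\Pi_\lambda$ be the orthogonal projection onto $H_\lambda$, and set
\[
\Gamma=\frac{k!}{N^k}\sum_{\lambda_1=N-k}\frac{f_\lambda}{f_{\bar\lambda}}\,\Pi_\lambda .
\]
This operator annihilates degenerate vectors. For a family $(m_x)_{x\in\Omega_k}$ in $V_k$, define a function on $\fS_N$ by
\[
\mathsf S[m_x](\sigma)=\frac{N^k}{k!}\sum_{x\in\Omega_k}m_x(\sigma x).
\]
Computing the trace of $\sigma^{-1}\Gamma\cA_\pm^t$ on $V_k$ gives
\begin{equation}\label{eq:level}
h_\pm^{(k)}(\sigma):=\sum_{\lambda_1=N-k}f_\lambda\tr\rho_\lambda(\sigma^{-1}\cA_\pm^t)=\mathsf S[\Gamma\cA_\pm^te_x](\sigma).
\end{equation}
Let $T_x(z)=\prod_a(\one\{z_a=x_a\}-1/N)$ for $z\in\Omega_k$, and let $u_x=\prod_au_{x_a}$. Then $|T_x|_1\le2^k$, and expanding the product that defines $g_t$ gives
\begin{equation}\label{eq:glevel}
g_t=\sum_{k=0}^Ng^{(k)},\qquad g^{(k)}=\mathsf S[u_xT_x].
\end{equation}

\begin{Lemma}\label{lem:gamma}
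For $k\le N/4$ we have $|\Gamma e_x|_1\le3\cdot2^k$ and $|\Gamma e_x-T_x|_1\le C2^kk^2/N$, where $C$ is absolute.
\end{Lemma}

\begin{proof}
For $F\subseteq[k]$, let $\nu_{x,F}$ be the uniform law on the tuples that agree with $x$ outside $F$ and whose entries in $F$ avoid $x$. Put $T'_x=\sum_F(-1)^{|F|}\nu_{x,F}$, so that $|T'_x|_1\le2^k$. Now $\nu_{x,F}$ is obtained from independent uniform entries in $F$ by conditioning on an event of probability at least $1-2k^2/N$. Hence $|T'_x-T_x|_1\le C2^kk^2/N$.

The vector $m=\Gamma e_x$ is harmonic, and it is invariant under the permutations that fix every entry of $x$. Suppose that $z$ has $r\ge1$ entries outside $x$, one of which is $z_a$. In the relation $\sum_ym(z^{a\to y})=0$, there are $N-k-r+1$ terms equal to $m(z)$. The other $r$ terms replace $z_a$ by an unused entry of $x$. By induction on $r$,
\[
m(z)=\frac{(-1)^r}{(N-k)_r}\sum_{x'}m(x'),
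\]
where $x'$ runs over the reorderings of $x$ that agree with $z$ in the remaining $k-r$ coordinates. Equivalently, $m=\sum_{\tau\in\fS_k}m(x\tau)T'_{x\tau}$.

The number $m(x\tau)$ does not depend on $x$, so it is a normalized trace:
\[
m(x\tau)=\frac{k!}{N^k(N)_k}\sum_{\lambda_1=N-k}\frac{f_\lambda^2}{f_{\bar\lambda}}\chi_{\bar\lambda}(\tau).
\]
Writing $c(\square)$ for the content of a box, the hook length formula gives
\begin{equation}\label{eq:hook}
\frac{f_\lambda}{f_{\bar\lambda}}=\binom Nk\prod_{\square\in\bar\lambda}\Big(1-\frac1{N-k+1-c(\square)}\Big)\le\binom Nk .
\end{equation}
The joint eigenvalues of the Jucys--Murphy elements $J_a=\sum_{b<a}(ba)$ on a Specht module are the contents of its boxes~\cite{OV}. Comparing the actions on each $S^{\bar\lambda}$, we obtain
\[
\sum_\tau m(x\tau)\tau=\frac{(N)_k}{N^k}\,\mathcal J,\qquad \mathcal J=\prod_{a=1}^k\big(1-(N-k+1-J_a)^{-1}\big)^2 .
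\]
By the Neumann series, each inverse has $\ell_1$ norm at most $2/N$ in the group algebra. So $|\mathcal J-\id|_1\le e^{4k/N}-1\le8k/N$. Both claims follow, since $1-k^2/N\le(N)_k/N^k\le1$.
\end{proof}

\subsection{A norm inequality}
The next lemma bounds $\ell_q$ norms on $\fS_N$ using only norms of the individual vectors $m_x$. Its first step is related to the second moment bound of Miller and Peres~\cite{MP}.

\begin{Lemma}\label{lem:norm}
Let $1<q<\infty$. Let $v_i\ge1/N$ satisfy $\frac1N\sum_i(Nv_i)^q\le M'$, and put $v_x=\prod_av_{x_a}$. Suppose that $|m_x|_1\le v_x$ for all $x\in\Omega_k$. There is $\vartheta=\vartheta(q)\in(0,1)$ such that for every $R\ge1$, with $C=C(q,M',R)$:
\begin{enumerate}
\item $\|\mathsf S[m_x]\|_q\le CR^{-k}$;
\item if $k\le N/4$ and $|m_x|_\infty\le\zeta v_x$ for all $x$, then $\|\mathsf S[\Gamma m_x]\|_q\le CR^{-k}\zeta^\vartheta$.
\end{enumerate}
\end{Lemma}

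\begin{proof}
Put $\hat m_x=m_x/v_x$. For $w\in\mathbb C^N$, let $w_x=\prod_aw_{x_a}$ and
\[
F_w(\sigma)=\frac1{k!}\sum_xw_x\hat m_x(\sigma x).
\]
Define $F'_w$ in the same way with $\Gamma\hat m_x$ in place of $\hat m_x$. At $w=Nv$ these are the two functions in the statement.

Let $r$ be a positive integer and suppose that $|w_i|=(Nv_i)^{q/r}$. A uniform permutation takes prescribed values at $m$ points with probability at most $1/(N)_m\le(e/N)^m$. Since $|\hat m_x|_1\le1$, expanding the $r$th power gives
\begin{align*}
\|F_w\|_r^r&\le\sum_{|I_1|=\dots=|I_r|=k}\Big(\frac eN\Big)^{|I_1\cup\dots\cup I_r|}\prod_{l=1}^r\prod_{i\in I_l}|w_i|\\
&\le R^{-kr}\prod_i\Big(1+\frac eN(1+R|w_i|)^r\Big)\le R^{-kr}\exp\big(e(2R)^rM'\big).
\end{align*}
In the second line we inserted a factor $R$ for each element of each $I_l$ and dropped the constraint on the sizes. By Lemma~\ref{lem:gamma}, and because $R$ is arbitrary, we also have $\|F'_w\|_r\le CR^{-k}$.

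Next suppose that $|w_i|=(Nv_i)^{q/2}$, and let $\mathbf Me_x=w_x\hat m_x$. Then
\[
F'_w(\sigma)=N^{-k}\sum_{\lambda_1=N-k}\frac{f_\lambda}{f_{\bar\lambda}}\tr(\sigma^{-1}\Pi_\lambda\mathbf M).
\]
Split $H_\lambda$ into $f_{\bar\lambda}$ orthogonal copies of $S^\lambda$. Orthogonality, Cauchy--Schwarz over these copies, and \eqref{eq:hook} give
\[
\|F'_w\|_2^2\le N^{-2k}\binom Nk\|\mathbf M\|_{\HS}^2\le\frac{\zeta}{k!}\Big(\frac1N\sum_i|w_i|^2\Big)^k\le\zeta\,e^{R^2M'}R^{-2k},
\]
where we used $|\hat m_x|_2^2\le\zeta$.

Finally we interpolate. Suppose that $1/q=(1-s)/q_0+s/q_1$ with $s\in[0,1]$, and put $w_i(z)=(Nv_i)^{q(1-z)/q_0+qz/q_1}$. Then $w(s)=Nv$. The three lines theorem in $L^q$ spaces~\cite[Theorem 5.1.1]{BL} gives
\[
\|F_{w(s)}\|_q\le\sup_{\operatorname{Re}z=0}\|F_{w(z)}\|_{q_0}^{1-s}\sup_{\operatorname{Re}z=1}\|F_{w(z)}\|_{q_1}^{s},
\]
and likewise for $F'$. For (1), take $q_0=1$ and $q_1=\lceil q\rceil$. For (2), take $q_1=2$, with $q_0=1$ if $q<2$ and $q_0=\lceil q\rceil+1$ otherwise. Then $s>0$, and (2) holds with $\vartheta=s/2$.
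\end{proof}

\section{Proof of Theorem~\ref{thm:spectrum}}\label{sec:spectrum}

Harmonic vectors were recently used by Alon~\cite{Alon} to bound the extreme eigenvalue of the interchange process on general graphs. For product weights, a change of inner product turns the shuffle on harmonic vectors into an exact compression.

We prove the theorem for positive weights with any sum, by induction on the number of rows. For one row, the only eigenvalue is $p([N])^2$. Otherwise let $k=N-\lambda_1$ and $\mu=\bar\lambda$. For $S\subseteq[N]$, put $\cA_S=\sum_{i,j\in S}p_ip_j(ij)$. Let $m\in V_k$. Sorting the pairs $(i,j)$ by how many of their entries lie in $x$, we get
\begin{equation}\label{eq:split}
(\cA m)(x)=(\Phi m)(x)+2\sum_{a=1}^kp_{x_a}\sum_{y\notin x_{-a}}p_y\,m(x^{a\to y}),
\end{equation}
where
\[
(\Phi m)(x)=\big(p(x^c)^2-2p^{(2)}(x)\big)m(x)+\sum_{i,j\in x}p_ip_j\,m((ij)x).
\]
The term $-2p^{(2)}(x)$ cancels the terms with $y=x_a$ in \eqref{eq:split}.

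Consider the inner product
\[
\langle m,m'\rangle_p=\sum_x\frac{m(x)m'(x)}{p_{x_1}\cdots p_{x_k}}.
\]
The inner sum in \eqref{eq:split} does not depend on $x_a$, and the factor $p_{x_a}$ in front of it cancels against the weight. Hence $\langle\cA m,m'\rangle_p=\langle\Phi m,m'\rangle_p$ whenever $m'$ is harmonic.

For each $k$-set $S$, the operator $\Phi$ preserves the vectors supported on the orderings of $S$. On these orderings the weight is constant, and $\Phi$ acts as $p(S^c)^2-2p^{(2)}(S)+\cA_S$ in the regular representation. So $\Phi$ is self-adjoint for $\langle\cdot,\cdot\rangle_p$. It also commutes with $\fS_k$. On the $\mu$-isotypic component of $V_k$ for $\fS_k$, it is a sum of $f_\mu$ copies of
\begin{equation}\label{eq:blocks}
\bigoplus_{|S|=k}\Big(p(S^c)^2-2p^{(2)}(S)+\rho_\mu(\cA_S)\Big).
\end{equation}
This component contains $H_\lambda$, which is harmonic and invariant under $\cA$. Thus the restriction of $\cA$ to $H_\lambda$, which is $f_\mu$ copies of $\rho_\lambda(\cA)$, is the compression of $\Phi$ to $H_\lambda$.

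By Cauchy's interlacing theorem, $\rho_\lambda(\cA)$ has at most as many eigenvalues in $I$ as \eqref{eq:blocks}. Apply the induction hypothesis to each $\rho_\mu(\cA_S)$. A tabloid $R$ of shape $\lambda$ consists of a set $S=R_1^c$ and a tabloid $(R_2,R_3,\dots)$ of shape $\mu$ on $S$, and
\[
\beta(R)=p(S^c)^2-2p^{(2)}(S)+\beta(R_2,R_3,\dots).
\]
This completes the induction.\qed

\section{Upper Bound}\label{sec:upper}

Until Section~\ref{sec:infty} we fix $1<q<\infty$ and assume that $\theta_q(t)\le M$. The letter $C$ denotes constants depending only on $q$ and $M$. We may assume that $N$ is large in terms of $q$ and $M$. All asymptotic statements are uniform in $p$ and $t$.

\subsection{Zones}
Put
\begin{gather*}
v_i=u_i+\frac1N,\qquad\eta=\frac{\log N}{2t},\qquad q'=\max\{q,2\},\\
\delta=\frac1{16q'},\qquad\delta'=\delta\Big(1-\frac1q\Big),\qquad k_0=N^{1-\delta}.
\end{gather*}
Lemma~\ref{lem:norm} applies to $(v_i)$ with $M'=(M+1)^q$. Jensen's inequality gives $e^{-2t/N}\le\frac1N\sum_iu_i\le M/N$. Together with H\"older's inequality, this yields
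\begin{equation}\label{eq:basic}
\eta\le\frac2N,\qquad\sum_iv_i\le C,\qquad\max_iu_i\le CN^{-1+1/q},
\end{equation}
and
\begin{equation}\label{eq:small}
\sum_{i\in Y}Nv_i\le CN^{1-\delta'}\qquad\text{whenever }|Y|\le k_0 .
\end{equation}
If $p_i<(1-\epsilon)\eta$, then $u_i>N^{\epsilon-1}$. So for every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:slow}
\#\{i:p_i<(1-\epsilon)\eta\}\le CN^{1-\epsilon}.
\end{equation}

As in~\cite{DS,NY}, we divide the partitions according to their first row and first column. The \textbf{Red zone} is $\Zone_R=\{\lambda:\lambda_1,\lambda_1^*<N-k_0\}$, and the \textbf{Yellow zone} is its complement.

\subsection{The Red Zone}

\begin{Proposition}\label{prop:red}
We have $\sum_{\lambda\in\Zone_R}\|h^\lambda\|_q\le1/N$.
\end{Proposition}

\begin{proof}
Let $b_\lambda$ be the maximum of $\sum_rp(R_r)^2$ over the tabloids of shape $\lambda$. By Theorem~\ref{thm:spectrum} and \eqref{eq:conj}, the spectrum of $\rho_\lambda(\cA)$ lies in $[-b_{\lambda^*},b_\lambda]$. If $\bar b$ is the larger of $b_\lambda$ and $b_{\lambda^*}$, then $\|h^\lambda\|_2\le f_\lambda\bar b^t$ and $\|h^\lambda\|_\infty\le f_\lambda^2\bar b^t$. Hence $\|h^\lambda\|_q\le f_\lambda^{2-2/q'}\bar b^t$. The zone is closed under conjugation, so it suffices to bound $f_\lambda^{2-2/q'}b_\lambda^t$.

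Let $k=N-\lambda_1>k_0$ and $d=N-|\lambda|_2$, where $|\lambda|_2^2=\sum_r\lambda_r^2$. Since $|\lambda|_2^2\le N(N-k)$, we have $d\ge k/2$. Put $\alpha_0=(1-2\delta)\eta$, and write $p_i=\min\{p_i,\alpha_0\}+(p_i-\alpha_0)_+$. Minkowski's inequality and \eqref{eq:slow} give
\[
\sqrt{b_\lambda}\le\alpha_0|\lambda|_2+1-\sum_i\min\{p_i,\alpha_0\}\le1-\alpha_0\big(d-CN^{1-2\delta}\big).
\]
Since $N^{1-2\delta}=o(d)$, it follows that $b_\lambda^t\le N^{-(1-3\delta)d}$.

To bound the dimension, let $L=\lceil\delta^{-2}\rceil$, and let $m$ be the number of boxes below row $L$. Choosing the entries of the first $L$ rows of a standard tableau shows that $f_\lambda\le\binom NkL^k\sqrt{m!}$. Since $\lambda_{L+1}\le k/L$, we have $|\lambda|_2^2\le(N-m)^2+k^2/L$, and so $m\le d+\delta k$. Therefore
\[
f_\lambda^2\le(eLN^\delta)^{2k}N^{d+\delta k}\le N^{d+4\delta k}\le N^{(1+8\delta)d}.
\]
As $1/q'=16\delta$, the two bounds give $f_\lambda^{2-2/q'}b_\lambda^t\le N^{-5\delta d}\le N^{-2\delta k_0}$. The proposition follows because $N$ has only $e^{O(\sqrt N)}$ partitions.
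\end{proof}

\subsection{Cards that are drawn}
For the Yellow zone we follow at most $k_0$ cards. The cards that are never drawn will produce $g_t$. The proposition below shows that every other card contributes a negative power of $N$, once degenerate vectors are discarded. Discarding them is a signed version of Broder's marking of cards~\cite[Chapter 4]{D}.

Fix $\eps=\vartheta\delta'/30$, where $\vartheta$ comes from Lemma~\ref{lem:norm}. Let $\mathcal D\subseteq[N]$ have at least $N/2$ elements, and run the shuffle on $\mathcal D$ with the weights $p_i/p(\mathcal D)$. For $l$-tuples $x,z$ in $\mathcal D$, let $\mathcal E_{x,z}$ be the event that the first $t$ steps carry $x$ to $z$ and draw every entry of $x$ at least once. Define
\[
\mu_x^\pm(z)=\EE\big[(\pm1)^{\#\text{holding steps}}\,\one_{\mathcal E_{x,z}}\big].
\]

\begin{Proposition}\label{prop:drawn}
Let $1\le l\le k_0$. For either sign there is a vector $W$ such that $W-\mu_x^\pm$ is degenerate on $\mathcal D$ and
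\[
|W|_1\le(CN^{4\eps})^lv_x,\qquad|W|_\infty\le(CN^{4\eps})^lN^{-\delta'l/6}\,v_x .
\]
\end{Proposition}

\begin{proof}
In this proof $p$ denotes the normalized weights on $\mathcal D$, and sums over positions run over $\mathcal D$. Normalizing increases the weights, so we still have $e^{-2tp_i}\le v_i$ and \eqref{eq:slow}. Put
\[
\alpha=(1-\eps)\eta,\qquad B=\{y:p_y<\alpha\},\qquad s=\lfloor\eps t\rfloor,\qquad K=4/\eps .
\]
Then $|\mathcal D\setminus B|\ge N/3$. Call a position $y$ \textbf{light} if $p_y\le K\eta$, and \textbf{heavy} otherwise.

\smallskip\noindent\emph{Step 1: definition of $W$.}
Consider states $(w,D)$, where $w$ is an $l$-tuple and $D\subseteq[l]$ records the cards drawn so far. Let $Q_0$ be the signed transition operator. The pair $(i,j)$ has weight $p_ip_j$, multiplied by $\pm1$ if $i=j$. It sends $(w,D)$ to $((ij)w,\,D\cup\{a:w_a\in\{i,j\}\})$. Thus $\mu_x^\pm$ is the component with $D=[l]$ of $Q_0^te_{(x,\emptyset)}$.

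Let $\mathcal N$ be the span of the sums $\sum_{y\notin w_{-a}}e_{(w^{a\to y},D)}$ with $a\in D$. Each pair $(i,j)$ maps such a sum to another one, because the new set $D$ does not depend on $y$. So $Q_0$ preserves $\mathcal N$. Define
\[
Q_\alpha e_{(w,D)}=Q_0e_{(w,D)}-2\alpha\sum_ap_{w_a}\sum_{y\notin w_{-a}}e_{(w^{a\to y},\,D\cup\{a\})},
\]
which agrees with $Q_0$ modulo $\mathcal N$. Let $W$ be the component with $D=[l]$ of $Q_0^sQ_\alpha^{t-s}e_{(x,\emptyset)}$. Then $W-\mu_x^\pm$ is degenerate.

\smallskip\noindent\emph{Step 2: a one-step inequality.}
For $\alpha'\in\{0,\alpha\}$, the transition weights of $Q_{\alpha'}$ are bounded in absolute value by those of the nonnegative kernel $\widetilde Q_{\alpha'}$ with the following moves from $(w,D)$:
\begin{itemize}
\item nothing changes, with weight $(1-p(w))^2$;
\item card $a$ moves to $y\notin w$, with weight $2p_{w_a}|p_y-\alpha'|$;
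\item card $a$ is drawn and stays in place, with weight $p_{w_a}^2+2\alpha'p_{w_a}$;
\item two cards $a<b$ are exchanged, with weight $2p_{w_a}p_{w_b}$.
\end{itemize}
In the last three moves the cards involved are added to $D$.

Let $Y$ be any set of at most $k_0$ light positions, and put $\Lambda=N^{\delta'/3}$. Let $\omega(y)=\Lambda$ for $y\in Y$, and $\omega(y)=1$ otherwise. Put $\Delta=\Lambda^2p(Y)+\alpha\Lambda$, and note that $\Delta=o(N\eta)$. For a positive function $\psi$ on $\mathcal D$, define
\begin{align*}
F_\psi(w,D)&=\prod_a\psi(w_a)\prod_{a\in D}\omega(w_a),\\
\phi(w)&=\sum_y|p_y-\alpha'|\psi(y)\omega(y)+\alpha'\sum_b\psi(w_b).
\end{align*}
We claim that
\begin{equation}\label{eq:onestep}
\frac{\widetilde Q_{\alpha'}F_\psi(w,D)}{F_\psi(w,D)}\le1+2\sum_ap_{w_a}\Big(\frac{\phi(w)}{\psi(w_a)}-1+\Delta\Big).
\end{equation}
Indeed, the last two kinds of move contribute at most
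\[
\Big(\sum_ap_{w_a}\omega(w_a)\Big)^2+2\alpha\Lambda p(w)\le p(w)^2+2\Delta p(w)
\]
to the ratio. The moves of the second kind contribute at most
\[
2\sum_a\frac{p_{w_a}}{\psi(w_a)}\Big(\phi(w)-\sum_bp_{w_b}\psi(w_b)\Big)\le2\sum_a\frac{p_{w_a}\phi(w)}{\psi(w_a)}-2p(w)^2,
\]
by Cauchy--Schwarz. Adding $(1-p(w))^2$ proves \eqref{eq:onestep}.

\smallskip\noindent\emph{Step 3: total mass and light positions.}
First take $\alpha'=\alpha$. For $0\le n\le t$, put
\[
\gamma_y=(1-\eps)\min\{p_y,\alpha\},\qquad\psi_n(y)=\frac{p_y}{p_y-\gamma_y}e^{-2n\gamma_y},\qquad\phi_n=e^{-2n(1-\eps)\alpha}.
\]
For $y\notin B$ we have $(p_y-\alpha)\psi_n(y)\le(p_y-\eps\alpha)\phi_n$. So these terms sum to at most $(1-\eps\alpha N/3)\phi_n$. For every $y$,
\[
\psi_n(y)\le\eps^{-1}\phi_n\,e^{2t(\alpha-p_y)_+}.
\]
The exponential is at most $Nv_y$, and at most $N^{1-\eps}v_y$ when $y\in B$. By \eqref{eq:basic} and \eqref{eq:small}, the remaining terms of $\phi(w)$ for $\psi=\psi_n$ are bounded by
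\[
\alpha\sum_{y\in B}\psi_n(y)+\Lambda K\eta\sum_{y\in Y}\psi_n(y)+\alpha\sum_b\psi_n(w_b)=o(N\eta)\,\phi_n .
\]
Hence $\phi(w)\le(1-\Delta_0)\phi_n$, where $\Delta_0=\eps\alpha N/4$. We also have $p_y\phi_n/\psi_n(y)\le p_y-\gamma_y$, as well as $p_y-\gamma_y\ge\eps p_y$ and $\Delta\le\eps\Delta_0$. So the summand in \eqref{eq:onestep} with $w_a=y$ is at most
\[
(1-\Delta_0)(p_y-\gamma_y)-p_y+\Delta p_y\le-\gamma_y .
\]
It follows that $\widetilde Q_\alpha F_{\psi_n}\le F_{\psi_{n+1}}$. Write $F_1$ for $F_\psi$ with $\psi=1$, and note that $F_1\le F_{\psi_0}$. Since $\min\{p_y,\eta\}-2\eps\eta\le\gamma_y\le\eta$, we get
\begin{equation}\label{eq:first}
\widetilde Q_\alpha^{t-s}F_1(x,\emptyset)\le\prod_a\psi_{t-s}(x_a)\le(\eps^{-1}N^{3\eps})^lv_x .
\end{equation}

Next take $\alpha'=0$ and $\psi(y)=1-\frac12\min\{1,\eta/p_y\}$, which lies in $[\frac12,1]$. Then
\[
\phi(w)\le1-\alpha N/6+\Lambda p(Y)\le1-\Delta .
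\]
So each summand in \eqref{eq:onestep} is at most $p_y(1/\psi(y)-1)\le\eta$. Therefore $\widetilde Q_0^sF_1\le2^le^{2ls\eta}F_1\le(2N^\eps)^lF_1$. Combining this with \eqref{eq:first},
\begin{equation}\label{eq:weighted}
\sum_z|W(z)|\prod_a\omega(z_a)\le(CN^{4\eps})^lv_x .
\end{equation}
This proves the bound on $|W|_1$. If at least half of the entries of $z$ are light, let $Y$ be the set of those entries. Then \eqref{eq:weighted} gives $|W(z)|\le\Lambda^{-l/2}(CN^{4\eps})^lv_x$, as required.

\smallskip\noindent\emph{Step 4: heavy positions.}
It remains to bound $|W(z)|$ when $m\ge l/2$ entries of $z$ are heavy. Let $z'$ be the tuple of these entries, and let $P_m$ be the symmetric transition matrix of $m$ cards. By \eqref{eq:first} and the definition of $W$, it suffices to show that
\begin{equation}\label{eq:heavy}
\max_wP_m^s(w,z')\le(CN^{-\delta})^{m/2},
\end{equation}
since $\delta m/2\ge\delta'l/6$.

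We have $P_m^s(w,z')^2\le P_m^{2s}(z',z')$. The even return probabilities are non-increasing, and a $\Poiss(s)$ variable is even and at most $2s$ with probability at least $1/3$. Hence
\[
P_m^{2s}(z',z')\le3\,e^{s(P_m-I)}(z',z').
\]
In continuous time the set of occupied positions is a symmetric exclusion process. Liggett's inequality~\cite[Proposition VIII.1.7]{L} states that its particles all lie in a given set with probability at most that for independent particles with the same starting points. Since $P_1=I-2\mathcal L$ with $\mathcal L=\operatorname{diag}(p)-pp^{\mathsf T}$, we obtain
\[
P_m^{2s}(z',z')\le3\prod_{y\in z'}\sum_{y'\in z'}e^{-2s\mathcal L}(y,y').
\]
The matrix $e^{-2s\mathcal L}$ is positive definite, and $m\le N^{1-\delta}$. So \eqref{eq:heavy} follows once we show that $e^{-2s\mathcal L}(y,y)\le C/N$ for every heavy $y$.

The eigenvalues of $\mathcal L$ above $K\eta/2$ contribute at most $e^{-sK\eta}\le1/N$ to this entry. An eigenvector $\xi$ with eigenvalue $E\le K\eta/2$ satisfies $(p_y-E)\xi_y=p_y\langle p,\xi\rangle$, so $|\xi_y|\le2|\langle p,\xi\rangle|$. The remaining contribution is therefore at most $4\max\langle p,\xi\rangle^2$, where the maximum is over unit vectors in the span of these eigenvectors. For such a unit vector,
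\[
\alpha\sum_{i\notin B}(\xi_i-\langle p,\xi\rangle)^2\le\sum_ip_i(\xi_i-\langle p,\xi\rangle)^2=\langle\xi,\mathcal L\xi\rangle\le K\eta/2 .
\]
Since $\alpha\ge\eta/2$ and $|\mathcal D\setminus B|\ge N/3$, this gives $\frac N3\langle p,\xi\rangle^2\le2K+2$. The proof is complete.
\end{proof}

\subsection{The Yellow Zone}

\begin{Proposition}\label{prop:yellow}
For $0\le k\le k_0$,
\[
\|h_+^{(k)}-g^{(k)}\|_q+\|h_-^{(k)}\|_q\le C2^{-k}N^{-\eps}.
\]
\end{Proposition}

\begin{proof}
Let $A\subseteq[k]$ index the entries of $x$ that are never drawn. Given that $x_A$ is never drawn, the shuffle is the one on $\mathcal D=[N]\setminus x_A$. Hence
\begin{equation}\label{eq:decomp}
\cA_\pm^te_x=\sum_{A\subseteq[k]}(1-p(x_A))^{2t}\,e_{x_A}\otimes\mu^\pm_{x_{A^c}} .
\end{equation}
We substitute this into \eqref{eq:level} and apply Lemma~\ref{lem:norm} with $R=16$.

Suppose first that $l=k-|A|\ge1$. The tensor product of $e_{x_A}$ with a degenerate vector on $\mathcal D$ is degenerate. So after applying $\Gamma$, we may replace $\mu^\pm_{x_{A^c}}$ by the vector $W$ of Proposition~\ref{prop:drawn}. Since $(1-p(x_A))^{2t}\le v_{x_A}$, Lemma~\ref{lem:norm}(2) bounds the $\ell_q$ norm of this term by
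\[
C16^{-k}\big(CN^{4\eps-\vartheta\delta'/6}\big)^l=C16^{-k}(CN^{-\eps})^l\le C16^{-k}N^{-\eps}.
\]
There are fewer than $2^k$ such terms.

Now let $A=[k]$. For the plus sign, the term in \eqref{eq:decomp} is $(1-p(x))^{2t}e_x$. We claim that
\[
0\le u_x-(1-p(x))^{2t}\le Ck^2\frac{\log N}N\,v_x .
\]
If some $u_{x_a}\le N^{-2}$, then $u_x\le v_x/N$. Otherwise $p(x)\le2k\eta\le1/2$, so $(1-p(x))^{2t}\ge u_x(1-2tp(x)^2)$, and $2tp(x)^2\le8k^2(\log N)/N$. This proves the claim. With Lemma~\ref{lem:gamma} it gives
\[
\big|(1-p(x))^{2t}\Gamma e_x-u_xT_x\big|_1\le C8^k\frac{\log N}N\,v_x .
\]
By Lemma~\ref{lem:norm}(1), this term differs from $g^{(k)}$ by at most $C2^{-k}(\log N)/N$ in $\ell_q$.

For the minus sign, the term has the additional factor $(1-2\varpi)^t$, where $\varpi$ is the holding probability of the shuffle on $\mathcal D$. We have $p_{\min}\le\varpi\le1-p_{\min}$. By \eqref{eq:basic}, it follows that $|1-2\varpi|^t\le\max_iu_i\le CN^{-1+1/q}$. Lemmas~\ref{lem:gamma} and~\ref{lem:norm}(1) bound this term by $C2^{-k}N^{-1+1/q}$.
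\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density} for $q<\infty$]
The partitions with $\lambda_1=N-k$ contribute $h_+^{(k)}$ to $h_t$. By \eqref{eq:conj}, those with $\lambda_1^*=N-k$ contribute $(-1)^t\,\mathrm{sgn}\cdot h_-^{(k)}$. For $k\le k_0$ these families are disjoint, and they make up the Yellow zone. Lemma~\ref{lem:norm}(1) gives $\|g^{(k)}\|_q\le C2^{-k}$ for every $k$. So $\|g_t\|_q\le C$, and the terms of \eqref{eq:glevel} with $k>k_0$ have total norm at most $C2^{-k_0}$. Propositions~\ref{prop:red} and~\ref{prop:yellow} now give $\|h_t-g_t\|_q\le CN^{-\eps}$.
\end{proof}

\subsection{The uniform norm}\label{sec:infty}

\begin{proof}[Proof of Theorem~\ref{thm:density} for $q=\infty$]
Write $t=s_1+s_2$ with $|s_1-s_2|\le1$. Then $u_i(s_1)u_i(s_2)=u_i$ and $u_i(s_l)\le e\sqrt{u_i}$, so $\theta_2(s_l)\le e\sqrt M$. We have $h_t=h_{s_1}*h_{s_2}$, where $(f*f')(\sigma)=\EE_\tau f(\tau)f'(\tau^{-1}\sigma)$ with $\tau$ uniform. The case $q=2$ and Cauchy--Schwarz give
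\[
\|h_t-g_{s_1}*g_{s_2}\|_\infty\le CN^{-\kappa}.
\]
It remains to compare $g_{s_1}*g_{s_2}$ with $g_t$.

Let $S_1,S_2$ be independent random sets, where $S_l$ contains each $i$ independently with probability $u_i(s_l)$. Then $g_{s_l}(\sigma)=\EE[N^{|S_l|}\one\{S_l\subseteq\Fix(\sigma)\}]$. Likewise $g_t(\sigma)=\EE X$, where
\[
X=N^{|S_1\cap S_2|}\one\{S_1\cap S_2\subseteq\Fix(\sigma)\}.
\]
Let $m=|S_1\cup S_2|$. Let $\mathcal B$ be the event that $\sigma(i)\in S_1$ for some $i\in S_2\setminus S_1$. Counting the permutations $\tau$ that equal $\id$ on $S_1$ and $\sigma$ on $S_2$ gives
\[
(g_{s_1}*g_{s_2})(\sigma)=\EE\Big[X\,\one_{\mathcal B^c}\,\frac{N^m}{(N)_m}\Big].
\]
Since $\sum_i\sqrt{u_i}\le\sqrt M$, we have $\EE[XC^m]\le\prod_i(1+CNu_i+2eC\sqrt{u_i})=O(1)$. By \eqref{eq:falling}, the last factor in the expectation can be removed at a cost of $O(1/N)$.

In the event $\mathcal B$, neither $i$ nor $\sigma(i)$ is fixed by $\sigma$. By independence,
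\[
\EE[X\one_{\mathcal B}]\le\prod_j(1+Nu_j)\sum_ie^2\sqrt{u_iu_{\sigma(i)}}\le e^{M+2}M/N .
\]
Both errors are uniform in $\sigma$, which proves the theorem.
\end{proof}

\subsection{Proof of the upper bound}
For all $q$ and all real $t,s\ge0$, the definition of $\theta_q$ gives
\begin{equation}\label{eq:decay}
e^{-2s}\theta_q(t)\le\theta_q(t+s)\le e^{-2sp_{\min}}\theta_q(t).
\end{equation}
If $t\ge t_q+c/(2p_{\min})$, then $\theta:=\theta_q(t)\le e^{-c}$. For $q<\infty$, apply Lemma~\ref{lem:norm}(1) with $v_i=u_i/\theta+1/N$. This gives $\|g^{(k)}\|_q\le C(\theta/2)^k$, and so $\|g_t-1\|_q\le C\theta$. For $q=\infty$, we have $1-\theta/N\le g_t\le e^\theta$, which gives the same bound. Theorem~\ref{thm:density} with $M=1$ then yields $d_q(t)\le Ce^{-c}+CN^{-\kappa}$. This proves the upper bound of Theorem~\ref{thm:cutoff}.

\section{Lower Bound}\label{sec:lower}

\subsection{Asymptotics of fixed points}
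We first replace the fixed points of a uniform permutation by independent variables.

\begin{Lemma}\label{lem:fix}
Let $1<q<\infty$ and $\theta_q(t)\le M$. Let $\varphi(y)$ be one of $y^q$, $y\log y$, or $|y-1|^r$ with $1\le r\le q$. Then
\[
\EE_U\varphi(h_t)=\EE\varphi(G_t)+O(N^{-\kappa/2}),
\]
where $\kappa\le1$ is the exponent in Theorem~\ref{thm:density}.
\end{Lemma}

\begin{proof}
For $y,y'\ge0$, each of these functions satisfies
\[
|\varphi(y)-\varphi(y')|\le C|y-y'|^{1/2}+C|y-y'|(1+y+y')^{q-1}.
\]
By Theorem~\ref{thm:density} and H\"older's inequality, we may replace $h_t$ by $g_t$ with an error of $O(N^{-\kappa/2})$.

For a set $S$ of size $m$,
\begin{align*}
U(\Fix=S)&=\frac1{(N)_m}\sum_{j=0}^{N-m}\frac{(-1)^j}{j!},\\
\mathbb P(\{i:\xi_i=1\}=S)&=N^{-m}\Big(1-\frac1N\Big)^{N-m}.
\end{align*}
The ratio of these probabilities is $1+O((m+1)^2/N)$ for $m\le\sqrt N$, and it is always $O(e^m)$. So it differs from $1$ by at most $C^{m+1}/N$. Therefore
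\begin{align*}
|\EE_U\varphi(g_t)-\EE\varphi(G_t)|&\le\frac CN\,\EE\big[C^{\sum_i\xi_i}(1+G_t^q)\big]\\
&\le\frac{2C}N\prod_i\Big(1+\frac CN(1+Nu_i)^q\Big)=O(1/N).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
The statements for finite $q$ are contained in Lemma~\ref{lem:fix}. If $\theta_\infty(t)\le M$, then $\min g_t\ge1-M/N$ and
\[
\max g_t=\prod_i(1+(N-1)u_i)=\prod_i(1+Nu_i)+O(1/N).
\]
The last statement now follows from Theorem~\ref{thm:density}.
\end{proof}

\subsection{Proof of the lower bound}
Let $t'$ be the last integer time with $\theta_q(t')\ge e^c$. By \eqref{eq:decay}, we have $\theta_q(t')\le e^{c+2}$, and every integer $t\le t_q-c/(2p_{\min})$ satisfies $t\le t'$. Since $d_q$ is non-increasing, it suffices to bound $d_q(t')$ from below. For $q=\infty$, Corollary~\ref{cor:profile} gives $d_\infty(t')\ge e^c-o(1)$.

Let $q<\infty$, and put $y_i=Nu_i(t')$. Each factor of $G_{t'}$ has mean $1$, so its $q$th moment is at least $1$. That moment is also at least
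\[
\Big(1-\frac1N\Big)\Big(1-\frac{y_i}N\Big)^q+\frac{y_i^q}N\ge1+\frac{y_i^q-qy_i-1}N .
\]
The right side is at least $1+y_i^q/(2N)$ once $y_i$ exceeds a constant $y_*=y_*(q)$. Multiplying over $i$ and using Lemma~\ref{lem:fix}, we get
\[
\|h_{t'}\|_q^q\ge\tfrac12\big(\theta_q(t')^q-y_*^q\big)-o(1).
\]
Since $d_q(t')\ge\|h_{t'}\|_q-1$, this completes the proof of Theorem~\ref{thm:cutoff}.

\subsection{The two-weight shuffle}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $t=\lfloor\frac N{2b}(\log N-c)\rfloor$. Then $Nu_i\to e^c$ on $B$, and $Nu_i\to0$ uniformly outside $B$. So $\theta_q(t)$ is bounded for every finite $q$, and all moments of $G_t$ are bounded. The product of the factors of $G_t$ outside $B$ tends to $1$ in probability, and $\sum_{i\in B}\xi_i$ converges in law to $Z$. Hence $G_t$ converges in law to
\[
G=e^{-\pi e^c}(1+e^c)^Z .
\]
The first claim follows from Corollary~\ref{cor:profile}.

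At $t=\lfloor\frac N{2b}(2\log N-c)\rfloor$, we have $N^2u_i\to e^c$ on $B$, and $N^2u_i\to0$ uniformly outside $B$. So $\prod_i(1+Nu_i)\to e^{\pi e^c}$, which gives the second claim.
\end{proof}

Finally, take $\pi=1/2$. The variable $G$ is the likelihood ratio of $\Poiss((1+e^c)/2)$ with respect to $\Poiss(1/2)$, so $\frac12\EE|G-1|$ equals \eqref{eq:true}. Let $Z'$ be an independent copy of $Z$. Then $\EE[G\mid Z+Z']$ is the likelihood ratio of $\Poiss(1+e^c/2)$ with respect to $\Poiss(1)$. For large $m$, the variable $G-1$ takes both signs on the event $\{Z+Z'=m\}$. Hence
\[
\EE\big|\EE[G\mid Z+Z']-1\big|<\EE|G-1| .
\]
So the profile conjectured in~\cite{NY} is strictly smaller than \eqref{eq:true} for every $c$.

\end{document}
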